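# SpecQNN: Query-Optimal Quantum Neural Network Extraction under Varying Quantum Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum neural network (QNN) offered as a cloud service can be copied from its answers to queries. The CopyQNN attack does this on drifting hardware by repeating queries and filtering the answers, but it has no accuracy guarantee. We determine the optimal query cost for amplitude-encoded victims of unknown architecture. From the spectrum of the data's second-moment matrix we compute two numbers, $N_0(\varepsilon)$ and $N_1(\varepsilon)$. Our polynomial-time attack, SpecQNN, reaches mean squared error $O(\varepsilon+\eta^2)$ with $O(N_0+\sigma^2N_1)$ nonadaptive queries. Here $\sigma^2$ measures shot noise and drift together, and $\eta$ is the persistent bias of the device. For every spectrum, we prove matching worst-case lower bounds against all adaptive attacks. The bounds lose no logarithmic factors and do not depend on the number of classes. On power-law spectra, the worst-case cost of SpecQNN is polynomially smaller than that of every attack that labels randomly drawn public data, whatever cleaning and training it uses. All results are proved, and no experiments are reported.

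## I. Introduction

A trained QNN is expensive to produce, so its owner may expose it only through a prediction interface. This arrangement is known as QNN-as-a-Service (QNNaaS). In a model extraction attack, a client uses the returned probabilities to build a local substitute. The number of queries determines both the price of the attack and the chance that it is noticed.

On noisy intermediate-scale quantum (NISQ) hardware, the answer to a query changes during the day. QuantumLeak [2] handles noise with an ensemble of substitutes. CopyQNN [1] submits 40 public images five times each, filters them by variance, and trains a classifier on a pretrained quantum encoder. It reports an average accuracy gain of 8.73 percentage points over QuantumLeak with 90 times fewer queries.

However, these results cover particular victims on one device. They do not say how many queries suffice for a prescribed fidelity, or how far a better attack could reduce that number. We answer both questions.

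- **Unselected data wastes queries.** Suppose the data eigenvalues decay as $i^{-\alpha}$. In the worst case, an attack that labels random public inputs needs $\Omega(\varepsilon^{-\alpha/(\alpha-1)})$ of them, even on a noiseless device (Proposition 1). For every $\alpha>1$, SpecQNN needs polynomially fewer, even with one shot per query on a drifting device.

- **The data spectrum tells the attacker where to query.** SpecQNN succeeds for every victim and every data distribution with $O(N_0+\sigma^2N_1)$ queries (Theorem 1). If the mean squared error of an answer is $O(\varepsilon)$, then $O(N_0)$ unmodified public inputs suffice, each sent once (Theorem 2).

- **No attack has a better worst-case cost.** Both terms of the query bound are necessary for every spectrum (Theorem 3), and so is the error term $\eta^2$ (Proposition 2). Optimality is up to absolute constants in the error and in the number of queries.

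## II. Background and Related Work

### A. Key Concepts in Quantum Neural Networks

**Basics of QNNs.** Amplitude encoding loads a unit vector $x\in\mathbb R^D$ as a quantum state. Any subsequent circuit and readout with $d\ge2$ classes form a positive operator-valued measure (POVM). Taking real parts, the output probabilities are
$$p(x)=(x^\top M_cx)_{c=1}^d,\qquad M_c\succeq0,\quad \sum_cM_c=\mathbb 1. \tag{1}$$
Write $|\cdot|$ for the Euclidean norm and $M[u,v]=(u^\top M_cv)_c$. Since $M_c^2\preceq M_c$,
$$\sum_c|M_cv|^2\le|v|^2,\qquad |M[u,v]|\le|u||v|. \tag{2}$$

**Quantum Noise.** The attack window has $T\ge2$ time slots, and each accepts one query. In slot $t$, the server answers $x$ with the empirical frequencies of $S$ independent shots from a distribution $q_t(x)$. We allow $S=\infty$. The functions $q_t$ are unknown and fixed before the attack. With $\bar q=T^{-1}\sum_tq_t$, we assume only that
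$$|q_t(x)-\bar q(x)|\le\delta,\qquad|\bar q(x)-p(x)|\le\eta \tag{3}$$
for all $t$ and $x$, where $\delta,\eta\in[0,1]$. We call $\delta$ the *drift* and $\eta$ the *bias*, and set
$$\sigma^2=\delta^2+1/S.$$
The $q_t$ need not be quadratic in $x$ or vary slowly. The model therefore includes input-dependent state preparation errors and abrupt recalibrations.

### B. Related Work

**Model Extraction Attacks.** Tramèr et al. [4] extract classical models by solving equations in their outputs. Classical surrogates [5] reconstruct the Fourier series of a quantum model. QuantumLeak [2], split co-teaching [3] and CopyQNN [1] address noisy QNN services and are evaluated empirically.

**Learning with Limited Data.** Cheng, Hsieh and Yeh [6] bound the fat-shattering dimension of binary measurements at scale $\sqrt\varepsilon$ by $O(D/\varepsilon)$. Banchi, Pereira and Pirandola [7] bound the excess classification risk from $n$ random examples by $O(\sqrt{\mathcal B/n})$. For pure states, $\mathcal B=(\sum_i\sqrt{\lambda_i})^2$, where the $\lambda_i$ are the eigenvalues of the mean state. The idea that this spectrum controls learning is thus already present in [7]. The trade-off between random inputs and shots is studied in [8], [9]. We consider chosen inputs. To our knowledge, matching bounds for every spectrum are new even without drift.

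**Learning from Noisy Devices.** Measurement tomography [10], [11] reconstructs a whole POVM, at a cost at least quadratic in $D$. Van Enk and Blume-Kohout [12] explain how drift harms tomography when it is correlated with the settings. Zambrano [13] shows that tomography of time-averaged states and channels keeps its usual rates up to logarithms. Our random schedule rests on the same principle, with Hoeffding's permutation variance formula [14].

**Tools.** We use spectral sparsification [15], [16], which Chen and Price [17] applied to active regression. We also use the randomized Kaczmarz iteration [18] and the energy argument for least-mean-squares filters [19]. The lower bounds use the van Trees method [20] and the average-case approach to randomized linear information [21].

## III. Preliminary Study

Let $\mu$ be the input distribution and write $\|f\|^2=\mathbb E_{x\sim\mu}|f(x)|^2$. The *risk* of a substitute $\hat p$ is $\mathbb E\|\hat p-p\|^2$. We work in an eigenbasis $\mathbf e_1,\dots,\mathbf e_D$ of the second-moment matrix, so that
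$$\Sigma=\mathbb E_\mu xx^\top=\operatorname{diag}(\lambda_1,\dots,\lambda_D),\qquad\lambda_1\ge\dots\ge\lambda_D,\quad\sum_i\lambda_i=1.$$

A *power-law spectrum* has $\lambda_i\asymp i^{-\alpha}$ for a fixed $\alpha>1$. In statements about it, $\varepsilon$ is small, $D$ is at least a large constant times $\varepsilon^{-1/(\alpha-1)}$, and constants may depend on the power law. All other constants are absolute.

**Inefficiency of Unselected Data.** Call an attack *passive* if it draws $n$ independent inputs from $\mu$ and queries only those. It may know $\mu$, repeat queries, and process the answers in any way. CopyQNN gives no rule for selecting its images, and with randomly drawn images it is passive.

**Proposition 1.** *For every power-law spectrum there is a $\mu$ on which any passive attack with risk at most $\varepsilon$ for all victims needs $n=\Omega(\varepsilon^{-\alpha/(\alpha-1)})$. This holds with exact answers.*

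*Proof.* Fix a constant $i_0\ge2$ with $\sum_{i>i_0}\lambda_i\le2\lambda_2$. Let $z$ be uniform on the vertices of a regular polygon inscribed in the unit circle of $\operatorname{span}(\mathbf e_1,\mathbf e_2)$. For each $i>i_0$, give mass $2\lambda_i$ to the cluster $(\mathbf e_i+z)/\sqrt2$. The resulting second moment is diagonal and at most $\Sigma$. Complete it to $\Sigma$ with atoms at $\mathbf e_1,\dots,\mathbf e_{i_0}$.

Take $M_1=\sum_{i>i_0}\beta_i\mathbf e_i\mathbf e_i^\top$ and $M_2=\mathbb 1-M_1$, with independent fair bits $\beta_i$. On cluster $i$ we have $p_1=\beta_i/2$, and no other input in the support depends on $\beta_i$. The average risk is therefore at least
$$\frac18\sum_{i>i_0}2\lambda_i(1-2\lambda_i)^n\ \ge\ \frac18\sum_{i>i_0:\ \lambda_i\le1/(4n)}\lambda_i .$$
This exceeds $\varepsilon$ when $n$ is at most a small constant times $\varepsilon^{-\alpha/(\alpha-1)}$. ∎

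The polygon may have arbitrarily many vertices, so skipping duplicate inputs does not avoid this bound.

**Limits of Data Cleaning.** Repeated queries expose fluctuations but cannot expose bias.

**Proposition 2.** *For every $\mu$, every attack has worst-case risk at least $\eta^2/2$.*

*Proof.* The device $q_t\equiv(\frac12,\frac12)$ satisfies (3) for both constant victims $(\frac{1\pm\eta}2,\frac{1\mp\eta}2)$. These victims are at distance $\sqrt2\,\eta$. ∎

## IV. SpecQNN

SpecQNN divides the eigendirections into a head, a middle and a tail. It fits all quadratic coefficients in the head, learns the middle approximately, and discards the tail. We give the threat model first, then the query schedule, the training procedure and the implementation.

### A. Threat Model

**Attacker's Knowledge.** The attacker knows the input encoding and an upper bound $\sigma$, and may submit any unit vector. The attacker also holds an unlabeled public pool, described by a finitely supported distribution $\mu$. The circuit, its parameters and the functions $q_t$ are hidden. Section IV-D passes from the pool to unseen data.

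**Attacker's Goals.** The attacker wants small risk with few queries. Define
$$F(\tau)=\sum_i\min\{\lambda_i,\ \sqrt{\lambda_i\tau},\ i\tau\},\qquad G(\rho)=\sum_i\min\{\lambda_i,\ (\lambda_i\rho)^{2/3},\ \rho\sqrt{i\lambda_i}\}.$$
Both functions are continuous and increase strictly from 0 to 1, which they reach at $\tau=\lambda_1$ and $\rho^2=\lambda_1$. Given $0<\varepsilon<1$, fix $\tau$ and $\rho$ by $F(\tau)=G(\rho)=\varepsilon$, and put
$$N_0=\varepsilon/\tau,\qquad N_1=\varepsilon/\rho^2. \tag{4}$$
Write $F_i$ and $G_i$ for the summands. Since $F_1=\tau$, we have $N_0\ge1$.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $N=C(N_0+\sigma^2N_1)\le T$. For every $\mu$, every victim (1) and every device (3), SpecQNN makes at most $N$ nonadaptive queries and returns a POVM with risk at most $C(\varepsilon+\eta^2)$. It uses a number of arithmetic operations polynomial in $D$, $d$, $1/\varepsilon$ and the pool size.*

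The next two subsections prove the theorem.

### B. Query Scheduling and Budget Allocation

**Random Scheduling.** The attacker prepares its entire list of queries $z_1,\dots,z_N$. It independently draws a uniform permutation $\pi$ of the slots and submits $z_j$ in slot $\pi(j)$. Let $y_j$ be the answer and $\xi_j=y_j-\bar q(z_j)$.

**Lemma 1.** *For a fixed list, the $\xi_j$ have mean zero, and for all real $\gamma_j$,*
$$\mathbb E\Big|\sum_j\gamma_j\xi_j\Big|^2\le\frac T{T-1}\,\sigma^2\sum_j\gamma_j^2 .$$

*Proof.* Given $\pi$, the shot errors are independent and centered. They contribute at most $S^{-1}\sum_j\gamma_j^2$. For the drift, put $v_{jt}=\gamma_j(q_t(z_j)-\bar q(z_j))$, so that $\sum_tv_{jt}=0$. For $j\ne l$,
$$\mathbb E\langle v_{j\pi(j)},v_{l\pi(l)}\rangle=-\frac1{T(T-1)}\sum_t\langle v_{jt},v_{lt}\rangle .$$
Hence
$$\mathbb E\Big|\sum_jv_{j\pi(j)}\Big|^2=\frac{\sum_{j,t}|v_{jt}|^2}{T-1}-\frac{\sum_t|\sum_jv_{jt}|^2}{T(T-1)}\le\frac{T\delta^2}{T-1}\sum_j\gamma_j^2 .\qquad∎$$

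**Amplified Probes.** Let $I$ be an interval of indices. Let $x_I$ and $x_{<I}$ be the projections of $x$ onto the coordinates in $I$ and before $I$. Define
$$g_I(x)=M[x_I,\,2x_{<I}+x_I].$$
Over any partition of $\{1,\dots,D\}$ into intervals, these functions sum to $p$. By (2), $|g_I(x)|\le2|x_I|$.

If $x_I\ne0$, put $u=x_I/|x_I|$ and $v=x_{<I}+x_I/2$. Polarization gives
$$g_I(x)=c_+p(z_+)-c_-p(z_-),\qquad z_\pm=\frac{u\pm v}{|u\pm v|},\quad c_\pm=\tfrac12|x_I|\,|u\pm v|^2 .$$
Here $u\pm v\neq0$ and $c_++c_-\le2|x_I|$.

A *probe of $(I,x)$ with $R$ repetitions* queries each of $z_\pm$ exactly $R$ times and substitutes the averages into this formula. If $x_I=0$, it returns 0 without querying. Its result is
$$Y=g_I(x)+\text{bias}+\Xi,\qquad|\text{bias}|\le2\eta|x_I|, \tag{5}$$
where the bias is deterministic. By Lemma 1, any fixed collection of separate probes satisfies
$$\mathbb E\Big|\sum_l\gamma_l\Xi_l\Big|^2\le8\sigma^2\sum_l\gamma_l^2\,\frac{|(x_l)_{I_l}|^2}{R_l}. \tag{6}$$
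Thus a weak component of an input is measured with proportionally small error.

**Budget Allocation.** Set
$$a_i=(\lambda_i/\tau)^{1/2},\qquad b_i=(\lambda_i/\rho^2)^{1/3},\qquad r_i=\min(a_i,b_i).$$
The $r_i$ are nonincreasing and $r_1\ge1$. They define three intervals:

- the *head* $[1,k]$, where $r_i\ge i$;
- the *middle* $(k,h]$, where $1\le r_i<i$;
- the *tail* $(h,D]$, where $r_i<1$.

On the middle, put $w_i=\lambda_i/r_i=\max\{\sqrt{\lambda_i\tau},(\lambda_i\rho)^{2/3}\}$. On the head, put $w_i=w_{k+1}$. Then $w_1\ge\dots\ge w_h$. If the middle is empty, all steps involving $w$ are omitted.

**Lemma 2.**

*(a) Both $\sum_{i\le k}i$ and $\sum_{k<i\le h}r_i$ are at most $N_0$.*

*(b) Both $\sum_{i\le k}\sqrt{i\lambda_i}$ and $\sum_{k<i\le h}\sqrt{r_i\lambda_i}$ are at most $\varepsilon/\rho$.*

*(c) $\sum_{i\le h}w_i\le4\varepsilon$ and $\sum_{i>h}\lambda_i\le2\varepsilon$.*

*Proof.* The summands can be written as
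$$F_i=\tau\min(a_i^2,a_i,i),\qquad G_i=\rho\sqrt{\lambda_i\min(b_i^3,b_i,i)} .$$
Both minima equal $i$ on the head and are at least $r_i$ on the middle. This proves (a) and (b).

On the tail, one of $F_i,G_i$ equals $\lambda_i$. On the middle, one of them equals $w_i$. So the tail sum of $\lambda_i$ and the middle sum of $w_i$ are each at most $2\varepsilon$.

It remains to show $kw_{k+1}\le2\varepsilon$. Since $r_{k+1}<k+1$, either $w_{k+1}\le\tau(k+1)$ or $w_{k+1}\le\rho\sqrt{(k+1)\lambda_{k+1}}$. In the first case use (a). In the second, use (b) and $\sum_{i\le k}\sqrt i\ge k\sqrt{k+1}/2$. ∎

### C. Substitute Training

**Selecting Representative Inputs.** We use the following theorem of Cohen, Nelson and Woodruff [16]. Suppose $\|X\|_{\rm op}\le1$ and $\|X\|_F^2\le\kappa$, where $\kappa\ge1$. Then a deterministic polynomial-time algorithm finds a diagonal matrix $\Pi$ with $O(\kappa)$ nonzero entries and $\|X^\top\Pi^2X-X^\top X\|_{\rm op}\le1/4$.

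**Lemma 3.** *Let $\varphi$ be a feature map, $H=\mathbb E_\mu\varphi\varphi^\top$, $W\succeq0$, and $\kappa=\operatorname{tr}(H(H+W)^+)$. Let $f\ge0$ be a function on the pool. One can compute weights $s_x\ge0$, of which $O(\kappa+1)$ are nonzero, with*
$$H\preceq2\sum_xs_x\varphi(x)\varphi(x)^\top+W,\qquad\sum_xs_xf(x)\le\tfrac32\,\mathbb E_\mu f .$$

*Proof.* Let $J$ be the square root of the pseudoinverse $(H+W)^+$. Apply the cited theorem to the matrix with rows
$$\sqrt{\mu(x)/2}\ \Big(J\varphi(x),\ \sqrt{f(x)/\mathbb E_\mu f}\Big),$$
omitting the last entry if $\mathbb E_\mu f=0$. Its operator norm is at most 1 and its squared Frobenius norm is at most $\kappa+1$.

Set $s_x=\mu(x)\Pi_{xx}^2$. The first diagonal block gives $H-\sum_xs_x\varphi\varphi^\top\preceq\frac12(H+W)$. The last diagonal entry gives the bound on $f$. ∎

**Learning the Head.** Put $\Lambda_i=\sum_{l=i}^k\lambda_l$. Partition the head into the nonempty intervals among
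$$I_j=\{i\le k:\ 4^{-j-1}<\Lambda_i\le4^{-j}\},\qquad j\ge0 .$$
Let $k_j=\max I_j$. Then $\mathbb E_\mu|x_{I_j}|^2\le4^{-j}$, and we claim that
$$\sum_jk_j2^{-j}\le4\sum_{i\le k}\sqrt{\Lambda_i}\le24\sum_{i\le k}\sqrt{i\lambda_i}\le24\,\varepsilon/\rho. \tag{7}$$

For the first inequality, $k_j$ counts the indices with $2^{-j}<2\sqrt{\Lambda_i}$, so we sum a geometric series for each $i$. For the second, split $\Lambda_i$ into dyadic ranges. This gives
$$\sum_{i\le k}\sqrt{\Lambda_i}\le\sum_{b\ge0:\ 2^b\le k}2^{b+1}\sqrt{2^b\lambda_{2^b}} .$$
Term $b$ is at most $6\sum_{2^{b-1}<i\le2^b}\sqrt{i\lambda_i}$. The last inequality in (7) is Lemma 2(b).

Each coordinate of $g_{I_j}$ is a linear combination of the monomials $x_lx_i$ with $l\le i$ and $i\in I_j$. There are $D_j=\sum_{i\in I_j}i\le k_j^2$ of them. Apply Lemma 3 to these features, with $W=0$ and $f=|x_{I_j}|^2$. It returns $O(D_j)$ nonzero weights $s_{jx}$. By Cauchy–Schwarz and (7),
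$$\sum_{j,x}\sqrt{s_{jx}}\,|x_{I_j}|=O\Big(\sum_jk_j2^{-j}\Big)=O(\varepsilon/\rho). \tag{8}$$

Probe each selected pair $(I_j,x)$ with
$$R_{jx}=1+\big\lfloor\sigma^2\sqrt{s_{jx}}\,|x_{I_j}|/\rho\big\rfloor$$
repetitions. By Lemma 2(a) and (8), this takes $O(N_0+\sigma^2N_1)$ queries.

Fit $g_{I_j}$ by least squares with weights $s_{jx}$. The fit is a linear map $L_j$ that acts separately on each class and reproduces the span of the monomials. By Lemma 3, it satisfies $\|L_jy\|^2\le2\sum_xs_{jx}|y_x|^2$.

The biases in (5) therefore contribute an error of norm at most $\sqrt{12}\,\eta2^{-j}$ for interval $j$. Their total is less than $7\eta$.

The remaining error is $\sum_{j,x}(L_j\mathbf 1_x)\,\Xi_{jx}$, where $\|L_j\mathbf 1_x\|^2\le2s_{jx}$. Apply (6) at each test input and average over $\mu$. The expected squared norm is at most
$$16\sigma^2\sum_{j,x}\frac{s_{jx}|x_{I_j}|^2}{R_{jx}}\le16\rho\sum_{j,x}\sqrt{s_{jx}}\,|x_{I_j}|=O(\varepsilon).$$
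So $g_{[1,k]}$ is learned with risk $O(\varepsilon+\eta^2)$.

**Learning the Middle.** Let $I=(k,h]$. Let $V$ be the space of symmetric $h\times h$ matrices whose leading $k\times k$ block is zero. Give it the Hilbert norm
$$\|B\|_w^2=\sum_{i,j}\frac{w_i+w_j}2B_{ij}^2=\sum_iw_i|B\mathbf e_i|^2 .$$
For a $d$-tuple of matrices, add the squared norms. Let $B^*\in V^d$ be obtained from $(M_c)_c$ by truncating to $h$ coordinates and zeroing the leading block. By (2) and Lemma 2(c),
$$\|B^*\|_w^2\le\sum_{i\le h}w_i\le4\varepsilon. \tag{9}$$

Define $\phi(x)\in V$ by $\phi(x)_{ij}=2x_ix_j/(w_i+w_j)$ outside the leading block. Then $g_I(x)=(\langle B_c^*,\phi(x)\rangle_w)_c$. Put
$$U(x)=\sum_{i\in I}\frac{x_i^2}{\sqrt{w_i}},\qquad K(x)=\frac{4|x_I|^2}{w_{k+1}}+U(x)^2 .$$
We have $\|\phi(x)\|_w^2\le K(x)$. Indeed, the entries with one head index contribute at most the first term. The others contribute at most the second, because $w_i+w_j\ge2\sqrt{w_iw_j}$.

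Monotonicity of $w$ and Cauchy–Schwarz give $K\le5\sum_{i\in I}x_i^2/w_i$ and $|x_I|\sqrt K\le3U$. With $Z=\mathbb E_\mu K$, Lemma 2 yields
$$4\le4r_{k+1}\le Z\le5N_0,\qquad\mathbb E_\mu\big[|x_I|\sqrt K\big]\le3\varepsilon/\rho. \tag{10}$$

Draw $n=\lceil Z\rceil$ independent inputs $x^1,\dots,x^n$ from the distribution $\mu(x)K(x)/Z$. Probe each with
$$R(x)=1+\Big\lfloor\frac{\sigma^2|x_I|}{\rho\sqrt{K(x)}}\Big\rfloor$$
repetitions, obtaining $Y^1,\dots,Y^n$. By (10), the expected number of queries is at most $20N_0+12\sigma^2N_1$.

Starting from $B^1=0$, let $g^l(x)=(x^\top B^l_cx)_c$, with $x$ truncated to $h$ coordinates. Update
$$B^{l+1}_c=B^l_c+\big(Y^l_c-g^l_c(x^l)\big)\,\frac{\phi(x^l)}{K(x^l)} .$$
Expanding the square and using $\|\phi\|_w^2\le K$ gives
$$\|B^{l+1}-B^*\|_w^2\le\|B^l-B^*\|_w^2+\frac{|Y^l-g_I(x^l)|^2-|g^l(x^l)-g_I(x^l)|^2}{K(x^l)}. \tag{11}$$

Order the query list with the head probes first and the middle probes in the order drawn. For the analysis only, suppose that any queries beyond position $T$ are answered exactly. Then $g^l$ depends only on $\pi$, on $x^1,\dots,x^{l-1}$ and on the shots of their probes. In particular it is independent of $x^l$, so
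$$\mathbb E\frac{|g^l(x^l)-g_I(x^l)|^2}{K(x^l)}=\frac{\mathbb E\|g^l-g_I\|^2}Z .$$
Here we used that both functions vanish wherever $K$ does. By (5), (6) and (10),
$$Z\,\mathbb E\frac{|Y^l-g_I(x^l)|^2}{K(x^l)}\le8\eta^2+16\rho\,\mathbb E_\mu\big[|x_I|\sqrt K\big]\le8\eta^2+48\varepsilon .$$
Sum (11) over $l$ and use (9) and convexity. The average $n^{-1}\sum_{l\le n}g^l$ estimates $g_I$ with risk at most $52\varepsilon+8\eta^2$.

**Assembling the Substitute.** Let $\tilde p$ be the sum of the head and middle estimates. The omitted tail satisfies $\|g_{(h,D]}\|^2\le4\sum_{i>h}\lambda_i\le8\varepsilon$. So $\tilde p$ has risk $O(\varepsilon+\eta^2)$.

Before sending anything, the attacker redraws the list until its length is at most twice its expectation. This conditions on an event of probability at least $1/2$, and so at most doubles the risk. The accepted list has length at most $N\le T$, so no fictitious exact answer is used.

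Finally, project $\tilde p$ in $L^2(\mu)$ onto the convex set of functions of the form (1). This is a semidefinite program. Solving it to additive accuracy $\varepsilon$ in squared distance gives $\|\hat p-p\|\le2\|\tilde p-p\|+\sqrt\varepsilon$. This proves Theorem 1. ∎

### D. NISQ Implementation

**Unmodified Queries.** Probes are synthetic inputs, and a provider might reject them. They are unnecessary when the answers are already as accurate as the desired substitute.

**Theorem 2.** *A deterministic polynomial-time attack selects $O(N_0)$ pool elements and queries each once, in any order. If every answer satisfies $\mathbb E|y_x-p(x)|^2\le\nu^2$, the risk is $O(\varepsilon+\nu^2)$. The errors may be dependent and chosen adaptively by the server.*

*Proof.* Define $k$, $h$ and $w$ using $r_i=a_i$. Parts (a) and (c) of Lemma 2 hold with the same proof. So do (9) and the bound $\mathbb E_\mu K\le5N_0$.

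On all symmetric $h\times h$ matrices, let $g_B(x)=x^\top Bx$ and $H(B)=\|g_B\|^2$. Let $W(B)$ be the squared $w$-norm of $B$ after its leading block is zeroed.

To bound $\kappa$ in Lemma 3, extend an $(H+W)$-orthonormal basis of $V$ to the whole space modulo the kernel of $H+W$. Then $\kappa$ is the sum of $H$ over this basis. The vectors in $V$ contribute at most the trace of $H$ relative to $W$ on $V$, which is $\mathbb E_\mu\|\phi\|_w^2\le5N_0$. There are at most $k(k+1)/2\le N_0$ other vectors, and each contributes at most 1. So $\kappa\le6N_0$.

Apply Lemma 3 with $f=\varepsilon+|x_{(h,D]}|^2$. Then $\sum_xs_x=O(1)$ and $\sum_xs_x|x_{(h,D]}|^2=O(\varepsilon)$. Query the selected inputs, and let the $d$-tuple $\hat B$ minimize
$$Q(B)=\sum_xs_x|g_B(x)-y_x|^2+W(B).$$

Let $B^\circ$ consist of the leading $h\times h$ blocks of the victim. The tail bound and (9) give $\mathbb EQ(B^\circ)=O(\varepsilon+\nu^2)$. For $\Delta=\hat B-B^\circ$, the triangle inequality gives
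$$\sum_xs_x|g_\Delta(x)|^2+W(\Delta)\le4Q(B^\circ).$$
Lemma 3 then gives $\|g_\Delta\|^2\le8Q(B^\circ)$. Add the tail error and project as before. ∎

**QNN Architecture.** The substitute can be evaluated classically in $O(dD^2)$ operations. It is also a QNN with $\lceil\log_2d\rceil$ ancillas: apply the isometry $x\mapsto\sum_c\hat M_c^{1/2}x\otimes|c\rangle$ and measure the ancillas. This circuit may be deeper than the victim's.

**Unseen Data.** Suppose the pool consists of $n$ independent samples from a population. For two POVMs, $\sum_c\|M_c-M'_c\|_F^2\le2D$. The pool and population second moments of the unit feature $xx^\top$ differ by at most $n^{-1/2}$ in expected Frobenius norm. Hence the population risk exceeds the pool risk by at most $2D/\sqrt n$ in expectation. The pool itself needs no labels.

**Label Agreement.** If the two largest entries of $p(x)$ differ by more than $\gamma$, a wrong label forces $|\hat p(x)-p(x)|^2>\gamma^2/2$. The probability of disagreement is therefore at most
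$$\mu(\text{gap}\le\gamma)+2\,\mathbb E\|\hat p-p\|^2/\gamma^2 .$$

## V. Analytical Methodology

We compare SpecQNN with every possible attack by constructing hard data distributions and random victims. Only two classes are needed, so any others have $M_c=0$.

**Datasets.** For $b\ge1$, let $n_b=2^{b+1}-2$. Whenever $n_b\le D$, call $(2^b-2,n_b]$ group $b$. It has $2v_b$ indices, where $v_b=2^{b-1}$, and its smallest eigenvalue is $\ell_b=\lambda_{n_b}$.

Every index $i\ge2$ lies in some range $[n_b,n_{b+1})$. That range has $4v_b$ indices, all with $\lambda_i\le\ell_b$ and $i\le8v_b$. Therefore
$$\begin{aligned}\varepsilon-F_1&\le32\sum_bv_b\min\{\ell_b,\sqrt{\ell_b\tau},v_b\tau\},\\ \varepsilon-G_1&\le32\sum_bv_b\min\{\ell_b,(\ell_b\rho)^{2/3},\rho\sqrt{v_b\ell_b}\}.\end{aligned} \tag{12}$$

Given a target $t_b$, to be chosen later, let $m_b$ be the largest power of two not exceeding $\min\{\max(1,t_b),v_b\}$. Partition group $b$ into complete bipartite graphs with $m_b$ vertices on each side. This creates $v_bm_b$ edges.

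Give each edge $e=\{i,j\}$ the scale $m_e=m_b$ and the weight $\omega_e=\ell_b/m_b$. Put mass $\omega_e/2$ on each of
$$x_e^\pm=(\mathbf e_i\pm\mathbf e_j)/\sqrt2 .$$
The resulting second moment is diagonal, with entries $\ell_b/2$ on group $b$. Add atoms at the $\mathbf e_i$ to make it exactly $\Sigma$. The total mass is then $\operatorname{tr}\Sigma=1$.

**Victim QNN.** For each bipartite graph of side $m$, independently draw an $m\times m$ matrix $B$ with density proportional to
$$\exp(-m\|B\|_F^2/2)\,\chi(\|B\|_{\rm op})^2,\qquad\chi(s)=\min\{1,(5-s)_+\}. \tag{13}$$
Its entries are the edge parameters $\theta_e$. Let $A(\theta)$ be the symmetric adjacency matrix with these entries, so $\|A\|_{\rm op}\le5$. Set
$$M_1=\mathbb 1/2+A/20,\qquad M_2=\mathbb 1-M_1 .$$
Then $p_1(x)\in[\frac14,\frac34]$ for all unit $x$.

The prior density is Lipschitz and has compact support. Its logarithmic gradient $\psi$ satisfies
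$$\mathbb E\psi_e^2\le20m_e. \tag{14}$$
To see this, recall that an $m\times m$ matrix of independent $N(0,1/m)$ entries has expected operator norm at most 2 [22]. By Markov's inequality, $\chi^2$ has Gaussian mean at least $1/2$. Also $\psi=-mB+2\nabla\chi/\chi$, with $\|\nabla\chi\|_F\le1$. So $\mathbb E\|\psi\|_F^2\le2(2m^3+8)\le20m^3$ on one block. Symmetry under row and column permutations gives (14).

**Evaluation Metrics.** We may assume that $\hat p$ takes values in the probability simplex. Define $\hat\theta_e=10\,(\hat p_1(x_e^+)-\hat p_1(x_e^-))$. The same expression in $p$ equals $\theta_e$, so
$$\|\hat p-p\|^2\ge\frac1{400}\sum_e\omega_e(\hat\theta_e-\theta_e)^2. \tag{15}$$
This remains true if a constant is added to $p_1$.

**Schemes.** A competing attack knows $\mu$ and has unlimited computing power. It chooses arbitrary inputs and slots adaptively. Since we average over random victims, we may fix its internal randomness.

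## VI. Evaluation and Results

**Theorem 3.** *There is an absolute constant $c_0>0$ with the following property. Fix any spectrum, any $\varepsilon\in(0,1)$, any $S$ and $\delta$, and any $T\ge\delta^2/(c_0\varepsilon)$. There is a finitely supported $\mu$ with that spectrum on which every attack making*
$$N\le c_0(N_0+\sigma^2N_1)$$
*queries has risk at least $c_0\varepsilon$, for some victim and some device with $\eta=0$.*

It suffices to prove a bound for each of the two terms and use the larger one.

**Impact of Distinct Inputs.** We show that $N\le N_0/512$ forces risk $\Omega(\varepsilon)$, even if $q_t=p$ and the answers are exact. An attack with exact answers can simulate any finite $S$.

If $N_0<512$, then $N=0$, and one of two constant classifiers gives risk at least $1/2$. Otherwise take $t_b=\sqrt{\ell_b/\tau}$. By (12),
$$\sum_e\min\{\omega_e/m_e,\tau\}=\sum_bv_b\min\{\ell_b/m_b,\,m_b\tau\}\ge(\varepsilon-\tau)/64 .$$

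Edges with $\ell_b\ge\tau$ satisfy $\omega_e/m_e\ge\tau$. The other edges are isolated, with $m_e=1$ and $\omega_e<\tau$. Greedily collect these into bundles of total weight in $[\tau,2\tau)$. The leftover weight is less than $\tau$, and we set the parameters of the leftover edges to zero.

Give each bundle one common parameter, drawn from (13) with $m=1$. The bound on $\|A\|_{\rm op}$ and (14) are unchanged. By convexity, (15) holds with each bundle treated as one edge, whose estimate is the weighted mean of the original estimates.

The number $P$ of free parameters now satisfies
$$P\ge\frac{(\varepsilon-\tau)/64-\tau}{2\tau}=\frac{N_0-65}{128}\ge\frac{N_0}{256}\ge2N,$$
and each has $\omega_e/m_e\ge\tau$. Rescale to $\vartheta_e=\sqrt{m_e}\,\theta_e$. By (14), the logarithmic gradient $\psi'$ of the rescaled prior has $\mathbb E|\psi'|^2\le20P$.

Given the previous answers, the next answer is a fixed affine function of $\vartheta$. By induction, the posterior is the prior density restricted to an affine subspace of dimension at least $P-N$ and normalized. Let $\mathsf Q$ project onto the directions of that subspace. Integration by parts within it gives
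$$\mathbb E\langle\hat\vartheta-\vartheta,\mathsf Q\psi'\rangle=\mathbb E\operatorname{tr}\mathsf Q\ge P/2 .$$
Cauchy–Schwarz yields $\mathbb E|\hat\vartheta-\vartheta|^2\ge P/80$. By (15), the risk is at least $\tau P/32000=\Omega(\varepsilon)$.

Repeating an exact query adds no information. Thus $\Omega(N_0)$ distinct inputs are necessary, however many rounds are used.

**Impact of Varying Noise.** Assume $\sigma>0$. We show that $N\le\sigma^2N_1/1024$ forces risk $\Omega(\varepsilon)$.

If $G_1\le\varepsilon/2$, take $t_b=(\ell_b/\rho^2)^{1/3}$ and do not bundle edges. By (12),
$$\sum_e\min\{\omega_e/m_e,\ \rho\sqrt{\omega_e}\}=\sum_bv_b\min\{\ell_b/m_b,\ \rho\sqrt{\ell_bm_b}\}\ge\varepsilon/128. \tag{16}$$

If $G_1>\varepsilon/2$, then $\rho>\varepsilon/2$. In this case use $\mu(\mathbf e_i)=\lambda_i$ and the *scalar family* $A=\theta\mathbb 1$, with $\theta$ drawn from (13) for $m=1$. Assign its one parameter $\omega=m=1$. The leftmost sum in (16) is again at least $\varepsilon/128$.

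In both families, every unit vector $x$ satisfies
$$\sum_e\big(\partial_{\theta_e}x^\top Ax\big)^2\le2. \tag{17}$$

We choose the device according to the larger source of noise.

- If $1/S\ge\delta^2$, take $q_t=p$. An answer is a rescaled binomial variable, with Fisher information at most $16S/3$ about its mean.

- If $\delta^2>1/S$, draw independent $\zeta_1,\dots,\zeta_T$ with density $(4/\delta)\cos^2(2\pi\zeta/\delta)$ on $[-\delta/4,\delta/4]$. Let the first entry of $q_t(x)$ be $\frac12+x^\top Ax/20+\zeta_t$. Add $\bar\zeta\mathbb 1$ to $M_1$ and subtract it from $M_2$, where $\bar\zeta$ is the mean of the $\zeta_t$. This is a valid victim, and (3) holds with $\eta=0$. Reveal $q_t(x)$ exactly. Each query meets a fresh $\zeta_t$, whose location Fisher information is $16\pi^2/\delta^2$.

In either case, one answer carries information $O(\sigma^{-2})$ about $x^\top Ax$.

Let $\Psi_e$ be the logarithmic derivative in $\theta_e$ of the joint density of the parameters and answers. Integration by parts gives $\mathbb E[(\hat\theta_e-\theta_e)\Psi_e]=1$. The scores of successive answers are martingale differences, and they are orthogonal to the prior score. Therefore
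$$\mathbb E\Psi_e^2=O(m_e+u_e),\qquad u_e=\sigma^{-2}\,\mathbb E\sum_{j}\big(\partial_{\theta_e}z_j^\top Az_j\big)^2,$$
where the queried inputs $z_j$ are held fixed in the derivative. Cauchy–Schwarz gives $\mathbb E(\hat\theta_e-\theta_e)^2=\Omega(1/(m_e+u_e))$. By (17),
$$\rho^2\sum_eu_e\le2\rho^2N/\sigma^2\le\varepsilon/512 .$$

Treating the cases $u\le m$ and $u>m$ separately shows that
$$\frac\omega{m+u}+\rho^2u\ge\tfrac12\min\{\omega/m,\ \rho\sqrt\omega\}\qquad(u\ge0).$$
Together with (16), this gives $\sum_e\omega_e/(m_e+u_e)\ge\varepsilon/512$. Hence $\sum_e\omega_e\mathbb E(\hat\theta_e-\theta_e)^2=\Omega(\varepsilon)$. For the graph family, (15) finishes the proof.

For the scalar family, use $\hat\theta=20(\mathbb E_\mu\hat p_1-\frac12)$. Then
$$(\hat\theta-\theta)^2\le800\big(\|\hat p-p\|^2+\bar\zeta^2\big),$$
with $\bar\zeta=0$ for the first device. Since $\mathbb E\bar\zeta^2\le\delta^2/(16T)\le c_0\varepsilon/16$, the risk is $\Omega(\varepsilon)$ once $c_0$ is small enough. This proves Theorem 3. ∎

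In the worst case, then, drift of size $\delta$ costs the attacker the same order of queries as a limit of $1/\delta^2$ shots per query.

**Overall Performance Comparison.** Bounding each minimum in $F$ and $G$ by one of its entries gives
$$N_0\le\min\Big\{D^2,\ \frac{(\sum_i\sqrt{\lambda_i})^2}\varepsilon\Big\},\qquad N_1\le\min\Big\{\frac{D^2}\varepsilon,\ \frac{(\sum_i\lambda_i^{2/3})^3}{\varepsilon^2}\Big\}.$$
By Hölder's inequality, $(\sum_i\lambda_i^{2/3})^3\le\mathcal B\le D$. So with chosen inputs, the noise term is controlled by a quantity no larger than the $\mathcal B$ of [7].

For the flat spectrum and $\varepsilon<1/4$, the terms with $i>D/2$ show that both bounds are tight. For small $\varepsilon$ and $\eta=0$, the optimal cost over all data distributions is therefore
$$\Theta\Big(\min\{D^2,\ D/\varepsilon\}\cdot\big(1+\sigma^2/\varepsilon\big)\Big).$$

For a power law, split $F$ at $i\asymp\tau^{-1/(\alpha+2)}$ and $i\asymp\tau^{-1/\alpha}$. Split $G$ at $i\asymp\rho^{-2/(\alpha+3)}$ and $i\asymp\rho^{-2/\alpha}$. For $\alpha\notin\{3/2,2,3\}$, summation gives
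$$F(\tau)\asymp\tau^{\alpha/(\alpha+2)}+\tau^{1-1/\alpha},\qquad G(\rho)\asymp\rho+\rho^{2\alpha/(\alpha+3)}+\rho^{2-2/\alpha}.$$
At each excluded value, a harmonic sum adds a logarithmic factor to $F$ or $G$. Solving (4) yields Table I.

**Table I.** Worst-case query cost on power-law spectra.

| Decay | SpecQNN (optimal) | Any passive attack, even with exact answers |
|---|---|---|
| $1<\alpha<3/2$ | $\varepsilon^{-1/(\alpha-1)}$ | $\Omega(\varepsilon^{-\alpha/(\alpha-1)})$ |
| $3/2<\alpha<2$ | $\varepsilon^{-1/(\alpha-1)}+\sigma^2\varepsilon^{-3/\alpha}$ | $\Omega(\varepsilon^{-\alpha/(\alpha-1)})$ |
| $2<\alpha<3$ | $\varepsilon^{-2/\alpha}+\sigma^2\varepsilon^{-3/\alpha}$ | $\Omega(\varepsilon^{-\alpha/(\alpha-1)})$ |
| $\alpha>3$ | $\varepsilon^{-2/\alpha}+\sigma^2\varepsilon^{-1}$ | $\Omega(\varepsilon^{-\alpha/(\alpha-1)})$ |

In every row, each power of $1/\varepsilon$ for SpecQNN is strictly below $\alpha/(\alpha-1)$.

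**Four-Qubit Victims.** The constants above are not optimized. For the four-qubit victims of [1], explicit constants follow by combining Lemma 1 with standard inversion from mutually unbiased bases [24].

**Proposition 3.** *Let $D=16$ and $T\ge144$. Suppose the noise in each slot consists of channels that do not depend on the input. Then 144 queries give a quadratic substitute with $\mathbb E|\hat p(x)-p(x)|^2\le\eta^2+\sigma^2$ at every unit vector $x$.*

*Proof.* The space $\mathbb R^{16}$ has nine mutually unbiased orthonormal bases [23]. Query their 144 vectors $z_j$ on a random schedule, and set
$$\hat p(x)=\sum_j\gamma_j(x)\,y_j,\qquad\gamma_j(x)=\Big(\langle z_j,x\rangle^2-\frac1{16}\Big)+\frac1{144}.$$

The traceless matrices that are diagonal in one basis form a space of dimension 15. Unbiasedness makes these nine spaces orthogonal, so they span all 135 dimensions of traceless symmetric matrices. The formula therefore reproduces every quadratic form from its exact values. In particular it reproduces $\bar q$, which is quadratic by assumption. Parseval's identity gives
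$$\sum_j\gamma_j(x)^2=\|xx^\top-\mathbb 1/16\|_F^2+\frac1{144}=\frac{17}{18}.$$
Lemma 1 bounds the variance by $\frac{144}{143}\cdot\frac{17}{18}\sigma^2\le\sigma^2$, and the bias is at most $\eta$. ∎

The bound $\eta^2+\sigma^2$ is also what (3) guarantees for one live query at a random time. Under this noise assumption, the substitute matches that guarantee at every input after 144 queries, compared with the 200 that CopyQNN uses.

**Scope of the Comparison.** Our metric is fidelity to the victim, and we make no claim about the hardware accuracy percentages in [1]. The upper bounds hold for every victim and pool. The lower bounds concern the worst victim and the worst pool with a given spectrum. Knowledge of a small ansatz, or further structure in the data, may allow fewer queries.

## VII. Conclusion

Extracting an amplitude-encoded QNN of unknown architecture takes on the order of $N_0+\sigma^2N_1$ queries in the worst case, and both numbers can be computed from unlabeled data. The first term counts the distinct inputs required. The second pays for shot noise and drift. SpecQNN attains this cost in polynomial time, with an error floor of order $\eta^2$ that no attack can remove. Whether an efficient attack can do better on shallow victims of unknown layout is not settled here.
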